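\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\bW}{\mathbf W}
\newcommand{\bI}{\mathbf I}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\CA}{\mathcal A}
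\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\BF}{\mathbb F}
\newcommand{\BU}{\mathbb U}
\newcommand{\BK}{\mathbb K}

\title{Finite-time blow-up for the Q-tensor model of nematic liquid crystals in the half-space from a nondegenerate Navier--Stokes profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether strong solutions of the three-dimensional Beris--Edwards Q-tensor model with flow alignment can break down. Our main theorem is conditional: we assume that the Navier--Stokes equations have a nondegenerate backward discretely self-similar solution. Then, for every alignment parameter $\xi\neq0$ and all sufficiently weak elastic coupling, the unforced Q-tensor model with constant coefficients has smooth compactly supported data in the half-space whose solution blows up in finite time. The order tensor stays bounded and becomes discontinuous. No stability of the Navier--Stokes profile is required. The proof has two parts. A Schauder argument on the set of physical tensors gives a self-similar solution of the coupled system. A finite-dimensional shooting argument, which does not use the assumption, turns any such weakly coupled solution into a finite-energy singularity of the boundary value problem.
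\end{abstract}

\section{Introduction}
The Beris--Edwards model \cite{BE} describes a nematic liquid crystal by a velocity $\bu$, a pressure $\fp$, and a symmetric traceless matrix $\bQ$. We consider it in $\Omega=\R^3_+$ or $\Omega=\R^3$, with unit viscosity:
\begin{equation}\label{BE}
\left\{
\begin{aligned}
&\pd_t\bu+\bu\cdot\nabla\bu+\nabla\fp=\Delta\bu+\DV\big(\CT(\bQ)\bH-L\nabla\bQ\odot\nabla\bQ\big),\quad\dv\bu=0&&\text{in }\Omega,\\
&\pd_t\bQ+\bu\cdot\nabla\bQ-\CS(\bQ)\nabla\bu=\Gamma\bH&&\text{in }\Omega,\\
&\bu=0,\quad\pd_3\bQ=0&&\text{on }\pd\Omega,\\
&(\bu,\bQ)|_{t=0}=(\bu_0,\bQ_0)&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
Here $L,\Gamma>0$, $(\nabla\bu)_{ij}=\pd_ju_i$, and $(\nabla\bQ\odot\nabla\bQ)_{ij}=\tr(\pd_i\bQ\,\pd_j\bQ)$. Let $\bD$ and $\bW$ be the symmetric and skew parts of $\nabla\bu$, and let $\bM=\bQ+\bI/3$. Then
\begin{align*}
\CS(\bQ)\nabla\bu&=(\xi\bD+\bW)\bM+\bM(\xi\bD-\bW)-2\xi\tr(\bQ\nabla\bu)\bM,\\
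\CT(\bQ)\bH&=2\xi\tr(\bH\bQ)\bM-\xi(\bH\bM+\bM\bH)+\bQ\bH-\bH\bQ,\\
\bH&=L\Delta\bQ+h(\bQ),\qquad h(\bQ)=-a\bQ+b\big(\bQ^2-\tr(\bQ^2)\bI/3\big)-c\tr(\bQ^2)\bQ .
\end{align*}
We write $\kappa=\Gamma L$ for the diffusivity of $\bQ$.

Global weak solutions were constructed by Paicu and Zarnescu \cite{PZ} for small $|\xi|$; see \cite{ZSX} for recent work. On the two-dimensional torus, Cavaterra, Rocca, Wu, and Xu \cite{CRWX} obtained global strong solutions for all $\xi$ and large data. In three dimensions the strong theory is local in time or requires small data. We refer to Abels, Dolzmann, and Liu \cite{ADL} and Hieber, Hussein, and Wrona \cite{HHW} for bounded domains, and to \cite{SS,MS} for the whole space. In the half-space, Barbera, Murata, and Shibata \cite{BMS} proved small-data global well-posedness for $\xi\ne0$, $a>0$, and $L=\Gamma=1$; an $L_2$ theory is given in \cite{BGMS}. These results leave open whether the smallness can be removed. For the Ericksen--Leslie director model, Huang, Lin, Liu, and Wang \cite{HLLW} constructed singularities. Their argument uses the constraint that the director has unit length, which \eqref{BE} does not have.

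For the Navier--Stokes equations, Leray's exactly self-similar singularities are excluded by \cite{NRS,T}. Restrictions on rotated and discretely self-similar ones are studied in \cite{PV}. In 2026, OpenAI announced blow-up with a smooth force; see also \cite{LR}. According to the report \cite{NGS}, Alp\"oge and Buckmaster have announced unforced blow-up, based on a computer-assisted construction of a discretely self-similar solution.

If $\xi=0$, any Navier--Stokes solution solves \eqref{BE} with $\bQ=0$. If $\xi\ne0$, this is no longer true. The strain creates order, and the resulting elastic stress has the same scaling as the viscous stress, so it does not become negligible near a singularity. It is therefore conceivable that flow alignment prevents self-similar blow-up. In this paper we show that, for weak coupling, it cannot destroy a nondegenerate singularity, and that the singularity then passes to $\bQ$.

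We state the limitation of this result plainly. We do not prove that a nondegenerate Navier--Stokes profile exists; this is Hypothesis (H) below. It is the kind of invertibility on which a Newton-type computer-assisted proof rests. However, the certificate of Alp\"oge and Buckmaster was not public at the time of \cite{NGS}, and we have not checked (H) for their solution. Thus unconditional blow-up for \eqref{BE} is not established here. Theorem \ref{thm:local} does not use (H).

Let us describe the method. Removing $h$ from \eqref{BE} gives the scale-invariant system
\begin{equation}\label{SI}
\left\{
\begin{aligned}
&\pd_t\bu+\bu\cdot\nabla\bu-\Delta\bu+\nabla\fp=F(\bQ):=L\DV\big(\CT(\bQ)\Delta\bQ-\nabla\bQ\odot\nabla\bQ\big),\quad\dv\bu=0,\\
&\pd_t\bQ+\bu\cdot\nabla\bQ-\kappa\Delta\bQ=\CS(\bQ)\nabla\bu
\end{aligned}\right.
\end{equation}
in $\R^3\times(-\infty,0)$. If $\xi$ is not small, the self-similar tensor is not a perturbation of a known field, and we do not know that it is unique. We find it by Schauder's theorem, using the fact that the second equation preserves the condition $\bM\ge0$. A strong maximum principle gives $|\bQ|\le C|\xi|$, so that $F(\bQ)$ has size $L\xi^2$.

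Next, we cut off the self-similar solution. The cut-off changes the leading coefficients by an amount which is not small, and the domain changes under rescaling. We handle both by a compactness argument, which reduces the problem to finitely many unstable modes. Controlling such modes by a topological argument is a classical idea of Bricmont and Kupiainen \cite{BK} and Merle and Zaag \cite{MZ}; according to \cite{NGS}, a finite-dimensional adjustment is also used by Alp\"oge and Buckmaster. The passage from a spectral hypothesis on a self-similar solution to finite-energy solutions has a forward-in-time counterpart in Jia and \v Sver\'ak \cite{JS}.

The paper is arranged as follows. Section \ref{sec:main} contains the statements and two linear lemmas. Section \ref{sec:Q} studies the order tensor in a given flow. Section \ref{sec:profile} constructs the self-similar solution. Section \ref{sec:period} estimates a perturbation of its cut-off over one period, and Section \ref{sec:blow} proves blow-up.

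\section{Main Theorem}\label{sec:main}
\subsection{Notation}
Let $\mathbb S_0$ be the space of symmetric traceless $3\times3$ matrices with the Frobenius norm. The set of physical tensors is
\[
\BK=\{\bQ\in\mathbb S_0\mid\bQ+\bI/3\ge0\}.
\]
It is convex and compact, it contains $0$, and $|\bQ|<1$ on it. For $|\xi|\le\Xi$ and $|\bQ|\le2$, the linear maps $\CS(\bQ)$ and $\CT(\bQ)$ satisfy
\begin{equation}\label{ST}
|\CS(\bQ)|+|\CT(\bQ)|\le C_\Xi(|\xi|+|\bQ|),
\end{equation}
and their derivatives in $\bQ$ are bounded.

We write $\|\cdot\|_r$ for the spatial $L_r$ norm, $\mathbb P$ for the Helmholtz projection, and $\langle x\rangle=(1+|x|^2)^{1/2}$. A \emph{strong solution} of \eqref{BE} on $[0,T)$ is one for which
\[
\bu\in H^1((0,T'),L_2)\cap L_2((0,T'),H^2),\qquad\bQ\in H^1((0,T'),H^1)\cap L_2((0,T'),H^3)
\]
for all $T'<T$.

\subsection{Scale-invariant spaces}
Fix $q=6$. For $t\le0$ set $\varrho=(|x|^2+|t|)^{1/2}$, and let $\CA(r,s)=\{(x,t)\mid t<0,\ r<\varrho<s\}$. We call these sets annuli. Define the spaces $\BF$ and $\BU$ by the norms
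\[
\|\bff\|_\BF=\sup_{s>0}s^{3-5/q}\|\bff\|_{L_q(\CA(s,2s))},\qquad
\|\bu\|_\BU=\|(\varrho^{-2}\bu,\ \varrho^{-1}\nabla\bu,\ \nabla^2\bu,\ \pd_t\bu)\|_\BF .
\]
The spaces $\BF^{\log}$ and $\BU^{\log}$ are obtained by inserting the factor $(1+|\log s|)^{-1}$ in the supremum. Since $q>5$, the parabolic Sobolev embedding gives
\[
\varrho|\bu|+\varrho^2|\nabla\bu|\le C\|\bu\|_\BU,
\]
together with H\"older bounds for $\bu$ and $\nabla\bu$ on every annulus, up to $t=0$.

For $\mu=(\lambda,R)\in(0,\infty)\times O(3)$, set
\[
(\CD_\mu\bu)(x,t)=\lambda^{-1}R\,\bu(R^{\mathsf T}x/\lambda,t/\lambda^2),\qquad
(\CD_\mu\bQ)(x,t)=R\,\bQ(R^{\mathsf T}x/\lambda,t/\lambda^2)R^{\mathsf T}.
\]
On forces, $\CD_\mu$ acts as on velocities, with $\lambda^{-3}$ in place of $\lambda^{-1}$. The system \eqref{SI} is invariant under $\CD_\mu$. A field fixed by $\CD_\mu$ is called \emph{$\mu$-invariant}. Finally, set
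\[
\CG\bff(t)=\int_{-\infty}^te^{(t-s)\Delta}\mathbb P\bff(s)\,ds,\qquad N(\bu)=\bu\cdot\nabla\bu,\qquad B(\bu,\bv)=\bu\cdot\nabla\bv+\bv\cdot\nabla\bu .
\]

\subsection{Main Theorem}
\begin{dfn}\label{def:H}
\emph{Hypothesis} (H) is the following statement. There are $\mu_*=(\lambda_*,R_*)$ with $\lambda_*>1$ and a $\mu_*$-invariant field $\bu_*\neq0$ with two properties.
\begin{enumerate}
\item[(H1)] $\bu_*$ is a Navier--Stokes solution, that is, $\bu_*=-\CG N(\bu_*)$. It satisfies $|\pd_t^j\nabla^k\bu_*|\le C\varrho^{-1-2j-k}$ for $j\le1$ and $k\le2$.
\item[(H2)] For every $\mu_*$-invariant $\bff\in\BF$, there are $\bv\in\BU^{\log}$ and $\omega=(\omega_0,J)\in\R\times\mathfrak{so}(3)$ such that
\[
\bv=\CG\big(\bff-B(\bu_*,\bv)\big),\qquad
\CD_{\mu_*}\bv-\bv=-\frac{d}{ds}\CD_{\mu(s\omega)}\bu_*\Big|_{s=0},
\]
where $\mu(\omega)=(e^{\omega_0}\lambda_*,e^JR_*)$.
\end{enumerate}
\end{dfn}
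Condition (H2) is the usual nondegeneracy of a relative periodic orbit: the linearized periodic problem is solvable once the period and the rotation may vary. It allows unstable Floquet multipliers, and also other multipliers on the unit circle.

\begin{thm}\label{thm:main}
Assume {\rm(H)}. For any $\kappa,\Xi>0$ there is $\varepsilon>0$ with the following property. Let
\begin{equation}\label{weak}
0<|\xi|\le\Xi,\qquad\Gamma L=\kappa,\qquad L\xi^2\le\varepsilon,\qquad a,b,c\in\R .
\end{equation}
Then there are $T>0$, $x_0\in\Omega$, and $(\bu_0,\bQ_0)\in C_0^\infty(\Omega)$ with $\dv\bu_0=0$ such that \eqref{BE} has a unique strong solution on $[0,T)$, and
\begin{equation}\label{rates}
\limsup_{t\to T}\,(T-t)^{1/2}\|\bu(t)\|_\infty>0,\qquad
\limsup_{t\to T}\,(T-t)^{1/2}\|\nabla\bQ(t)\|_\infty>0 .
\end{equation}
Moreover, $\bQ$ is bounded on $\Omega\times[0,T)$ and has no limit at $(x_0,T)$.
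\end{thm}

\begin{remark}
\begin{enumerate}
\item The theorem covers $L=\Gamma=1$, the normalization of \cite{BMS}, for all small $\xi\ne0$. It also covers every fixed $\xi\neq0$ and $\kappa>0$ when $\Gamma$ is large.
\item The proof shows that $\bQ$ can be kept in any prescribed neighborhood of $\BK$. The singularity is therefore not caused by large unphysical values of $\bQ$.
\item It suffices to have (H) among the fields equivariant under a finite subgroup of $O(3)$ normalized by $R_*$, with $J$ commuting with that subgroup. Indeed, every map in Section \ref{sec:profile} preserves this class.
\end{enumerate}
\end{remark}

We call $(\bar\bu,\bar\bQ)$ a \emph{profile} if it solves \eqref{SI}, is $\mu$-invariant for some $\mu=(\lambda,R)$ with $\lambda>1$, and satisfies
\[
\bar\bu\neq0,\qquad\bar\bu,\nabla\bar\bQ\in\BU,\qquad\nabla\bar\fp\in\BF,\qquad\bar\bQ(x,t)\in\BK .
\]
Theorem \ref{thm:main} follows by combining the next two results.

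\begin{thm}\label{thm:profile}
Assume {\rm(H)}. For any $\kappa,\Xi>0$ there are $\varepsilon,C_1>0$ such that, under \eqref{weak}, there is a profile with $\|\bar\bQ\|_{L_\infty}\le C_1|\xi|$.
\end{thm}

\begin{thm}\label{thm:local}
For any $\Xi>0$ there is $\varepsilon_1>0$ with the following property. Let $0<|\xi|\le\Xi$, and suppose that there is a profile with
\begin{equation}\label{weak2}
L\big(|\xi|+\|\bar\bQ\|_{L_\infty}\big)^2\le\varepsilon_1\kappa .
\end{equation}
Then the conclusion of Theorem \ref{thm:main} holds for all $a,b,c\in\R$.
\end{thm}

\subsection{Preliminary}
We use the maximal $L_q$ regularity of the heat equation, and the interior estimates and maximum principles for parabolic equations with bounded coefficients \cite{LSU}. We also use the $L_2$ theory of the Stokes operator \cite{So}. In particular, in $\R^3$ or in a half-space,
\[
\|\nabla^2\bv\|_2\le C\|\mathbb P\Delta\bv\|_2
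\]
for solenoidal $\bv$ vanishing on the boundary. The constant is the same for all half-spaces.

\begin{lem}\label{lem:stokes}
The operator $\CG$ is bounded from $\BF$ to $\BU$ and from $\BF^{\log}$ to $\BU^{\log}$. The pressure gradient $\bff-\mathbb P\bff$ is bounded in $\BF$ by $C\|\bff\|_\BF$. If $\bff_k$ is bounded in $\BF$ and converges weakly to $\bff$ on each annulus, then $\CG\bff_k$ and $\nabla\CG\bff_k$ converge to $\CG\bff$ and $\nabla\CG\bff$ uniformly on each annulus.
\end{lem}
\begin{proof}
Let $\|\bff\|_\BF=1$. By scaling it suffices to estimate on $\CA(1,2)$. Let $\bff_j$ be the restriction of $\bff$ to $\CA(2^j,2^{j+1})$. The terms with $|j|\le3$ are controlled by maximal regularity.

Let $|j|\ge4$. The $k$-th spatial derivatives of the kernel of $e^{t\Delta}\mathbb P$ are bounded by $C(|x|^2+t)^{-(3+k)/2}$, and $\|\bff_j\|_{L_1}\le C2^{2j}$. Hence
\[
|\nabla^k\CG\bff_j|\le C\min(2^{2j},2^{-j})\quad\text{on }\CA(1,2),\qquad k\le2 .
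\]
At equal times, the spatial distance between $\CA(1,2)$ and the support of $\bff_j$ is at least $C^{-1}\max(1,2^j)$. H\"older's inequality gives $\|\bff_j\|_{L_q(dt;L_1(dx))}\le C2^{2j/q}$. Therefore
\[
\|\mathbb P\bff_j\|_{L_q(\CA(1,2))}\le C\,2^{2j/q}\min(1,2^{-3j}).
\]
Both bounds are summable in $j$, even after multiplication by $1+|j|$. Since $\pd_t\CG\bff=\Delta\CG\bff+\mathbb P\bff$, the boundedness follows. The last assertion follows from the uniform convergence of these series and the compact embedding.
\end{proof}

For the second lemma, fix a profile satisfying \eqref{weak2}, and put $m=\min(1,|\xi|)$. We call a tensor field $\bQ$ \emph{admissible} if $|\bQ|\le\|\bar\bQ\|_{L_\infty}+m$. For $\bV=(\bv,\bP)$ set
\[
|\bV|_0^2=\|\nabla\bv\|_2^2+L\|\nabla^2\bP\|_2^2,\qquad|\bV|_1^2=\|\nabla^2\bv\|_2^2+L\|\nabla^3\bP\|_2^2 .
\]

\begin{lem}\label{lem:energy}
Let $\varepsilon_1$ be small, and let $\bQ$ be admissible. Suppose that, in $\R^3$ or a half-space with the boundary conditions of \eqref{BE},
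\begin{equation}\label{principal}
\left\{
\begin{aligned}
&\pd_t\bv-\Delta\bv+\nabla\pi=L\Big(\sum_j\big(\CT(\bQ)\pd_j\Delta\bP\big)_{ij}\Big)_i+\bff,\qquad\dv\bv=0,\\
&\pd_t\bP-\kappa\Delta\bP=\bG,\qquad\pd_j\bG=\CS(\bQ)\nabla\pd_j\bv+\bg_j\quad(j=1,2,3).
\end{aligned}\right.
\end{equation}
Then, with constants $c_0,C>0$ independent of the domain and of $\bQ$,
\begin{equation}\label{energy}
\frac d{dt}|\bV|_0^2+c_0|\bV|_1^2\le C\|(\bff,\bg)\|_2^2 .
\end{equation}
\end{lem}
\begin{proof}
Test the first equation with $-\mathbb P\Delta\bv$, and the gradient of the second with $-L\nabla\Delta\bP$. Even reflection shows that $\|\Delta\bP\|_2=\|\nabla^2\bP\|_2$ and $\|\nabla\Delta\bP\|_2=\|\nabla^3\bP\|_2$. The dissipation is thus at least $C^{-1}\|\nabla^2\bv\|_2^2+\kappa L\|\nabla^3\bP\|_2^2$. By \eqref{ST}, the two coupling terms are bounded by
\[
CL\big(|\xi|+\|\bar\bQ\|_{L_\infty}\big)\|\nabla^2\bv\|_2\|\nabla^3\bP\|_2 .
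\]
They are absorbed by \eqref{weak2}.
\end{proof}

This lemma also gives the local theory we need. Freeze the coefficients at an admissible $\bQ_0$. The resulting linear problem is solvable in the strong class by \eqref{energy} and the method of continuity, starting from the Stokes and heat equations. On bounded sets of the strong class, $\|\bQ(t)-\bQ_0\|_\infty\le Ct^{1/4}$, and the other terms are of lower order. The contraction principle therefore gives a unique strong solution of \eqref{BE} for data in $H^1\times H^2$ that satisfy the boundary and divergence conditions. It depends continuously on the data. It can be continued as long as $\bQ$ is admissible and $\|\bu\|_{H^1}+\|\bQ\|_{H^2}$ is bounded.

\section{The order tensor in a given flow}\label{sec:Q}
In Sections \ref{sec:Q} and \ref{sec:profile} we assume (H), and constants depend only on $\bu_*,\mu_*,\kappa,\Xi$. Set
\[
\CA=\CA\big(1/(16\lambda_*),1/4\big),\qquad\CA'=\CA\big(1/(32\lambda_*),1/2\big).
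\]
Choose a smooth $\zeta$ with $\zeta=1$ on $[0,1/8]$ and $\zeta=0$ on $[1/4,\infty)$. For $\mu=(\lambda,R)$ near $\mu_*$, and for $\bg\in L_q(\CA)$ extended by zero, set
\[
\chi_\mu=\zeta(\varrho)-\zeta(\lambda\varrho),\qquad E_\mu\bg=\sum_{n\in\mathbb Z}\CD_\mu^n\bg .
\]
Then $E_\mu\bg$ is $\mu$-invariant, and $\|E_\mu\bg\|_\BF\le C\|\bg\|_{L_q(\CA)}$. Moreover,
\begin{equation}\label{partition}
E_\mu(\chi_\mu\bff)=\bff\qquad\text{for every $\mu$-invariant force }\bff .
\end{equation}
Put $\bg_\circ=-\chi_{\mu_*}N(\bu_*)$. We consider the $\mu$-invariant solenoidal fields
\begin{equation}\label{flows}
\bu=\CG E_\mu(\bg_\circ+\bg),\qquad\mu=\mu(\omega),\qquad\|\bg\|_{L_q(\CA)}+|\omega|\le\delta_0 .
\end{equation}
For small $\delta_0$ they are bounded in $\BU$, and $(1+\lambda_*)/2<\lambda<2\lambda_*$. By Lemma \ref{lem:stokes}, $\bu$ and $\nabla\bu$ converge uniformly on annuli whenever $\bg$ converges weakly and $\omega$ converges. For $(\bg,\omega)=0$ we have $\bu=\bu_*$, so $\bu\ne0$ if $\delta_0$ is small. We study
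\begin{equation}\label{Qeq}
\pd_t\bQ+\bu\cdot\nabla\bQ-\kappa\Delta\bQ=\CS(\bQ)\nabla\bu .
\end{equation}

\begin{lem}\label{lem:Q}
Let $\bu$ be as in \eqref{flows}, and let $\bQ^0:\R^3\to\BK$ be Lipschitz. Then \eqref{Qeq} has a unique bounded solution on $[-1,0)$ with $\bQ(-1)=\bQ^0$, and it takes values in $\BK$. It satisfies
\begin{gather}
\|(\nabla\bQ,\nabla^2\bQ)\|_{L_\infty(\CA)}+\|(\nabla^3\bQ,\pd_t\nabla\bQ)\|_{L_q(\CA)}\le C\big(|\xi|+\|\bQ\|_{L_\infty(\CA')}\big),\label{Qreg}\\
\|\nabla(\CD_\mu\bQ)(-1)\|_\infty\le\Lambda,\label{QLip}
\end{gather}
where $C$ and $\Lambda$ do not depend on $\bQ^0$.
\end{lem}
\begin{proof}
On each interval $[-1,t_0]$ with $t_0<0$, the coefficients are bounded and H\"older continuous. Hence there is a unique local classical solution, with values in $\mathbb S_0$. The matrix $\bM=\bQ+\bI/3$ satisfies
\[
\pd_t\bM+\bu\cdot\nabla\bM-\kappa\Delta\bM=\mathbf A\bM+\bM\mathbf A^{\mathsf T},\qquad
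\mathbf A=\xi\bD+\bW-\xi\tr(\bQ\nabla\bu)\bI .
\]
We use the null-vector argument of Hamilton \cite{Ha}. Let $\psi=\eta e^{\gamma(t+1)}\langle x\rangle$ with $\eta>0$. Suppose that $\bM+\psi\bI$ ceases to be positive definite for a first time, at some point, with unit null vector $e$. There,
\[
0\ge(\pd_t+\bu\cdot\nabla-\kappa\Delta)(e\cdot\bM e+\psi)\ge-2\psi\,e\cdot\mathbf Ae+(\gamma-C)\psi .
\]
This is impossible for large $\gamma$. Letting $\eta\to0$ gives $\bM\ge0$. Hence $\bQ\in\BK$, and the solution exists on $[-1,0)$.

By \eqref{ST}, the right-hand side of \eqref{Qeq} is bounded on $\CA'$ by $C(|\xi|+|\bQ|)$. The interior $L_q$ estimate then bounds $\nabla\bQ$ in $L_\infty$ and $\nabla^2\bQ$ in $L_q$ on an intermediate annulus. Differentiate \eqref{Qeq} once and use $\nabla^2\bu\in L_q(\CA')$. The same estimate now gives \eqref{Qreg}. Only backward cylinders are used, so these bounds hold up to $t=0$. The interior estimate at time $-\lambda^{-2}$, on cylinders of fixed size, gives \eqref{QLip}.
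\end{proof}

\begin{lem}\label{lem:small}
If $\delta_0$ is small, there is $C_1$ with the following property. For $\xi\ne0$ and $\bu$ as in \eqref{flows}, every $\mu$-invariant $\BK$-valued solution of \eqref{Qeq} satisfies $\|\bQ\|_{L_\infty}\le C_1|\xi|$.
\end{lem}
\begin{proof}
Otherwise there are $(\bg_k,\omega_k)\to0$ and solutions $\bQ_k$ with $|\xi_k|/\|\bQ_k\|_{L_\infty}\to0$. Set $\mathbf Z_k=\bQ_k/\|\bQ_k\|_{L_\infty}$. By invariance, $\sup_\CA|\mathbf Z_k|=1$. By \eqref{Qreg}, \eqref{Qeq}, and invariance, a subsequence converges uniformly on annuli. Its limit $\mathbf Z$ is $\mu_*$-invariant and solves
\[
\pd_t\mathbf Z+\bu_*\cdot\nabla\mathbf Z-\kappa\Delta\mathbf Z=\bW_*\mathbf Z-\mathbf Z\bW_* ,
\]
where $\bW_*$ is the skew part of $\nabla\bu_*$. Consequently,
\[
(\pd_t+\bu_*\cdot\nabla-\kappa\Delta)|\mathbf Z|^2=-2\kappa|\nabla\mathbf Z|^2 .
\]
The function $|\mathbf Z|^2$ attains its supremum $1$ in the closure of $\CA$, which does not contain $(0,0)$. Apply the strong maximum principle first in a small backward cylinder, and then in the whole space. It gives $|\mathbf Z|=1$ and $\nabla\mathbf Z=0$ for all sufficiently negative times, and hence for all times by invariance.

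Letting $|x|\to\infty$ in the equation shows that $\mathbf Z$ is constant. Thus $\mathbf Z$ commutes with $\bW_*(x,t)$ for all $(x,t)$. Being traceless and nonzero, $\mathbf Z$ has a simple eigenvalue, with an eigenvector $e$. Then $\bW_*e$ is parallel to $e$, so $\bW_*e=0$. This means that $\operatorname{curl}\bu_*$ is everywhere parallel to $e$. Since it is solenoidal, it is constant along $e$. Since it decays, it vanishes. Then $\bu_*$ is harmonic and decays, so $\bu_*=0$, a contradiction.
\end{proof}

\section{Self-similar solutions}\label{sec:profile}
\subsection{The linearized Navier--Stokes problem}
For $\mu=\mu(\omega)$ and $\bg\in L_q(\CA)$ define
\[
\Phi(\bg,\omega)=\bg_\circ+\bg+\chi_\mu N\big(\CG E_\mu(\bg_\circ+\bg)\big),
\]
so that $\Phi(0,0)=0$. With $\bu$ as in \eqref{flows}, \eqref{partition} gives
\begin{equation}\label{EPhi}
E_\mu\Phi(\bg,\omega)=E_\mu(\bg_\circ+\bg)+N(\bu).
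\end{equation}
Let $\bu_\mu=\CG E_\mu\bg_\circ$ and $K_\mu\bg=\chi_\mu B(\bu_\mu,\CG E_\mu\bg)$. Then
\begin{equation}\label{expand}
\Phi(\bg,\omega)=\bg+K_\mu\bg+\Phi(0,\omega)+\chi_\mu N(\CG E_\mu\bg).
\end{equation}
By Lemma \ref{lem:stokes}, $K_{\mu_k}\bg_k\to0$ in $L_q(\CA)$ whenever $\bg_k\rightharpoonup0$ and $\mu_k$ converges. Also, $K_\mu\bg$ is continuous in $\mu$ for fixed $\bg$. Hence $K_\mu$ is compact and depends continuously on $\mu$ in operator norm.

By (H1), $\bg_\circ$ is Lipschitz in $(x,t)$. So $\omega\mapsto E_\mu\bg_\circ$ is of class $C^1$ into $L_q$ of each annulus. Differentiating the $n$-th summand produces a factor $O(|n|)$, so the derivative is bounded in $\BF^{\log}$. The summable bounds in the proof of Lemma \ref{lem:stokes} show that $\omega\mapsto\Phi(0,\omega)$ is differentiable at $0$. Call its derivative $\Phi'$, and set
\[
\CL(\bg,\omega)=\bg+K_{\mu_*}\bg+\Phi'\omega .
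\]
It follows from \eqref{expand} that
\begin{equation}\label{remainder}
\|\Phi(\bg,\omega)-\CL(\bg,\omega)\|_{L_q(\CA)}=o\big(\|\bg\|_{L_q(\CA)}+|\omega|\big).
\end{equation}

\begin{lem}\label{lem:right}
The operator $\CL$ has a bounded linear right inverse $\CL^{-1}$ on $L_q(\CA)$.
\end{lem}
\begin{proof}
The kernel of $\CL$ is finite-dimensional, so it suffices to prove surjectivity. Write $\CD=\CD_{\mu_*}$ and $E=E_{\mu_*}$. Given $\phi\in L_q(\CA)$, take $\bv$ and $\omega$ from (H2) with $\bff=E\phi$. Let a dot denote $d/ds$ at $s=0$ along $\mu(s\omega)$, and put
\[
\bg_1=\bff-B(\bu_*,\bv),\qquad\bg_2=(E_\mu\bg_\circ)^{\textstyle\cdot}.
\]
By (H2) and the covariance of $N$,
\[
\CD\bg_1-\bg_1=B\big(\bu_*,(\CD_\mu\bu_*)^{\textstyle\cdot}\big)=\big(\CD_\mu N(\bu_*)\big)^{\textstyle\cdot}.
\]
Differentiating $\CD_\mu E_\mu\bg_\circ=E_\mu\bg_\circ$ gives the same expression for $\CD\bg_2-\bg_2$. Hence $\bg_1-\bg_2$ is invariant. By \eqref{partition} it equals $E\bg$, where $\bg=\chi_{\mu_*}(\bg_1-\bg_2)$.

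Now differentiate \eqref{EPhi} at $(0,0)$, where $\Phi$ vanishes. Since $\CG\bg_1=\bv$, we obtain
\[
E\CL(\bg,\omega)=E\bg+\bg_2+B\big(\bu_*,\CG(E\bg+\bg_2)\big)=\bg_1+B(\bu_*,\bv)=E\phi .
\]
Thus $\psi=\phi-\CL(\bg,\omega)$ satisfies $E\psi=0$, and so $K_{\mu_*}\psi=0$. Therefore $\CL(\bg+\psi,\omega)=\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:profile}}
By \eqref{remainder} we can fix $\delta>0$ such that, for $\|\phi\|_{L_q(\CA)}\le\delta$, the pair $(\bg,\omega)=\CL^{-1}\phi$ satisfies the bound in \eqref{flows}, and
\[
\|\Phi(\bg,\omega)-\phi\|_{L_q(\CA)}\le\delta/2 .
\]
Let $\mathcal I$ be the set of pairs $(\phi,\bQ^0)$, where $\|\phi\|_{L_q(\CA)}\le\delta$ and $\bQ^0:\R^3\to\BK$ has Lipschitz constant at most $\Lambda$. We use the weak topology for $\phi$ and locally uniform convergence for $\bQ^0$. Then $\mathcal I$ is convex, compact, and metrizable.

Given $(\phi,\bQ^0)\in\mathcal I$, let $(\bg,\omega)=\CL^{-1}\phi$. Let $\bu$ be given by \eqref{flows}, and let $\bQ$ be given by Lemma \ref{lem:Q}. Set
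\begin{gather*}
\vartheta=\min\Big\{1,\Big(2-\frac{\|\bQ\|_{L_\infty(\CA')}}{C_1|\xi|}\Big)_+\Big\},\\
\Psi(\phi,\bQ^0)=\Big(\phi-\Phi(\bg,\omega)+\vartheta\chi_\mu F(\bQ),\ (\CD_\mu\bQ)(-1)\Big).
\end{gather*}
If $\vartheta\neq0$, then $|\bQ|\le2C_1|\xi|$ on $\CA'$. Hence \eqref{ST} and \eqref{Qreg} give
\[
\|\vartheta\chi_\mu F(\bQ)\|_{L_q(\CA)}\le CL\xi^2 .
\]
Choose $\varepsilon$ with $C\varepsilon\le\delta/2$. Together with \eqref{QLip}, this shows that $\Psi$ maps $\mathcal I$ into itself.

The map $\Psi$ is continuous. Indeed, along a convergent sequence in $\mathcal I$, the parameter $\omega$ converges, $\bg$ converges weakly, and $\bu,\nabla\bu$ converge uniformly on annuli. Hence $\Phi(\bg,\omega)$ converges weakly. By parabolic compactness and the uniqueness in Lemma \ref{lem:Q}, $\bQ$ converges locally uniformly in $(\R^3\times[-1,0])\setminus\{(0,0)\}$. So $\vartheta$ converges, and by \eqref{Qreg}, $\chi_\mu F(\bQ)$ converges weakly.

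The Schauder--Tychonoff theorem gives a fixed point. There, $\bQ$ and $\CD_\mu\bQ$ solve \eqref{Qeq} with the same value at $t=-1$. They therefore agree on $[-1,0)$, and $\bQ$ extends to a $\mu$-invariant solution for all $t<0$. Lemma \ref{lem:small} gives $\|\bQ\|_{L_\infty}\le C_1|\xi|$, so that $\vartheta=1$. The first component of the fixed point equation now reads $\Phi(\bg,\omega)=\chi_\mu F(\bQ)$. By \eqref{partition} and \eqref{EPhi},
\[
\bu=\CG\big(F(\bQ)-N(\bu)\big).
\]
Thus $(\bu,\bQ)$ solves \eqref{SI}. The required regularity follows from Lemma \ref{lem:stokes}, \eqref{Qreg}, and invariance. \qed

\subsection{The order tensor is not constant}
The next lemma does not use (H).

\begin{lem}\label{lem:nonconst}
If $\xi\neq0$, every profile satisfies $\nabla\bar\bQ\not\equiv0$.
\end{lem}
\begin{proof}
Suppose that $\nabla\bar\bQ\equiv0$. Letting $|x|\to\infty$ in \eqref{Qeq} shows that $\bar\bQ$ is constant, and so $\CS(\bar\bQ)\nabla\bar\bu=0$. Choose coordinates in which $\bar\bQ+\bI/3=\operatorname{diag}(m_1,m_2,m_3)$, with $m_1,m_2\ge0$ and $m_3>0$. For $i=1,2$, the $(i,3)$ entry gives
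\[
\alpha_i^+\pd_3\bar u_i+\alpha_i^-\pd_i\bar u_3=0,\qquad\alpha_i^\pm=\xi(m_i+m_3)\pm(m_3-m_i).
\]
Note that $\alpha_i^++\alpha_i^-\ne0$. If some $\alpha_i^+$ vanishes, then $\pd_i\bar u_3=0$, and $\bar u_3=0$ by decay. Otherwise, $\pd_3\dv\bar\bu=0$ becomes
\[
\Big(\pd_3^2-\sum_{i=1}^2\frac{\alpha_i^-}{\alpha_i^+}\pd_i^2\Big)\bar u_3=0 .
\]
The symbol vanishes only on a null set, and $\nabla\bar u_3(t)\in L_2$. Hence $\bar u_3=0$ in this case too.

Since $F(\bar\bQ)=0$, the third momentum equation gives $\pd_3\bar\fp=0$. As $\nabla\bar\fp(t)\in L_q(\R^3)$ for almost every $t$, we get $\nabla\bar\fp=0$. By the maximum principle, $\|\bar\bu(t)\|_\infty$ is then nonincreasing. This contradicts $\|\bar\bu(t/\lambda^2)\|_\infty=\lambda\|\bar\bu(t)\|_\infty$ and $\bar\bu\ne0$.
\end{proof}

\section{Estimates over one period}\label{sec:period}
From now on we fix a profile satisfying \eqref{weak2}, and we do not use (H). Constants may depend on the profile and on all coefficients. We translate so that the singular point is $(0,0)$ and, in the half-space case, $\Omega=\{x_3>-1\}$. Write
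\[
\CD=\CD_\mu,\qquad t_n=-\lambda^{-2n},\qquad I=[t_0,t_1],\qquad\Omega_n=\lambda^nR^n\Omega .
\]
Then $\CD^n$ takes fields on $\Omega\times[t_n,t_{n+1}]$ to fields on $\Omega_n\times I$. The domains $\Omega_n$ contain every fixed ball for large $n$.

\subsection{The perturbation equations}
Choose $\chi\in C_0^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Let $\mathcal B$ be the Bogovskii operator of the shell $\Sigma=\{1/8<|x|<3/4\}$. It is a right inverse of the divergence on functions of mean zero, and it maps $W^k_{q,0}(\Sigma)$ boundedly to $W^{k+1}_{q,0}(\Sigma)$ for $k\ge0$; see \cite{Ga}. Set
\[
\tilde\bu=\chi\bar\bu-\mathcal B(\nabla\chi\cdot\bar\bu),\qquad\tilde\bQ=\chi\bar\bQ,\qquad\tilde\fp=\chi\bar\fp,
\]
where $\bar\fp$ is normalized to have mean zero on $\Sigma$. These fields solve \eqref{SI} up to errors supported in $\overline\Sigma$. The error in the first equation, and the gradient of the error in the second, lie in $L_q(\Sigma\times(-1,0))$. After applying $\CD^n$, H\"older's inequality bounds their $L_2(\Omega_n\times I)$ norms by
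\begin{equation}\label{residual}
C\lambda^{-n/2}\lambda^{-2n(1/2-1/q)}\le C\lambda^{-n}.
\end{equation}

The rescaled fields $(\tilde\bu^n,\tilde\bQ^n)=\CD^n(\tilde\bu,\tilde\bQ)$ equal the profile for $|x|<\lambda^n/8$. Uniformly in $n$, they satisfy on $I$
\begin{equation}\label{coeff}
|(\tilde\bu^n,\nabla\tilde\bQ^n)|\le C\langle x\rangle^{-1},\qquad|\nabla(\tilde\bu^n,\nabla\tilde\bQ^n)|\le C\langle x\rangle^{-2}.
\end{equation}
Put $\beta_n=|\nabla^2(\tilde\bu^n,\nabla\tilde\bQ^n)|+\langle x\rangle^{-3}$. For $s\ge1$, the $L_2$ norm of $\beta_n$ on $\{s<|x|<2s\}\times I$ is at most $Cs^{-3/2+2/q}$, by H\"older's inequality and the bounds in $\BU$. Hence
\begin{equation}\label{tail}
\|\langle x\rangle^{1/2}\beta_n\|_{L_2(\{|x|\ge s\}\times I)}\le C(1+s)^{-2/3}\qquad(s\ge0).
\end{equation}

For a strong solution $(\bu,\bQ)$ of \eqref{BE}, define
\begin{gather*}
\bV^n=(\bv,\bP)=\CD^n(\bu-\tilde\bu,\bQ-\tilde\bQ),\qquad\|\bV\|^2=|\bV|_0^2+|\bP(0)|^2,\\
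d_n=\|\bV^n(t_0)\|,\qquad\ell(t)=\|(\bQ-\tilde\bQ)(t)\|_\infty+\|\nabla(\bQ-\tilde\bQ)(t)\|_2 .
\end{gather*}
Here $\bP(0)$ is the value at $x=0$. The norm of $\bV^n$ is taken on $\Omega_n$, whereas $\ell$ is measured in the original variables. The inequalities of Sobolev and Morrey give
\begin{equation}\label{sob}
\|(\bv,\nabla\bP)\|_6\le C|\bV|_0,\qquad|\bP(x)|\le C\langle x\rangle^{1/2}\|\bV\| .
\end{equation}

As long as $\ell\le m$, the tensor $\bQ$ is admissible, and $\bV^n$ solves \eqref{principal} with coefficient $\CD^n\bQ$. Writing $Y=(\bv,\nabla\bP)$ and subtracting the equations, we find
\begin{equation}\label{lower}
|(\bff,\bg)|\le C\big(\beta_n|\bP|+\langle x\rangle^{-2}|Y|+\langle x\rangle^{-1}|\nabla Y|\big)+C|Y||\nabla Y|+r_n .
\end{equation}
The function $r_n$ collects the cut-off errors and the terms containing $h$. The latter are bounded by $C\lambda^{-2n}|\nabla\CD^n\bQ|$, whose $L_2(\Omega_n)$ norm is at most $C\lambda^{-3n/2}(1+\ell)$. With \eqref{residual} this gives
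\begin{equation}\label{rn}
\|r_n\|_{L_2(\Omega_n\times I)}\le C\lambda^{-n}.
\end{equation}

\begin{lem}\label{lem:step}
There are $\eta,C_2>0$ with the following property. If $d_n+\lambda^{-n}\le\eta$ and $\ell(t_n)\le m/2$, then the solution extends to $t_{n+1}$, and
\begin{gather}
\sup_I\|\bV^n\|+\|(\nabla^2Y,\pd_tY,\nabla\bG)\|_{L_2(\Omega_n\times I)}\le C_2(d_n+\lambda^{-n}),\label{step1}\\
\sup_{[t_n,t_{n+1}]}\ell\le\ell(t_n)+C_2(d_n+\lambda^{-n}).\label{step2}
\end{gather}
\end{lem}
\begin{proof}
We work on an interval on which $\ell\le m$ and $\|\bV^n\|\le1$. By \eqref{sob}, the first group of terms in \eqref{lower} has $L_2(\Omega_n)$ norm at most $b_n(t)\|\bV^n\|$. Here $b_n$ is bounded in $L_2(I)$, by \eqref{tail}. The quadratic term satisfies
\begin{equation}\label{quad}
\|\,|Y||\nabla Y|\,\|_2\le\|Y\|_6\|\nabla Y\|_3\le C|\bV^n|_0^{3/2}|\bV^n|_1^{1/2}.
\end{equation}
Lemma \ref{lem:energy} and Young's inequality give
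\[
|\bV^n(t)|_0^2+\int_{t_0}^t\big(|\bV^n|_1^2+\|\nabla\bG\|_2^2\big)\,ds\le C(d_n+\lambda^{-n})^2+C\int_{t_0}^t(1+b_n^2)\|\bV^n\|^2\,ds .
\]
The Neumann heat semigroup satisfies
\[
\|e^{\kappa s\Delta}\bG\|_\infty\le Cs^{-1/4}\|\bG\|_6\le Cs^{-1/4}\|\nabla\bG\|_2 .
\]
Duhamel's formula and \eqref{sob} therefore yield
\[
|\bP(0,t)|\le Cd_n+C\|\nabla\bG\|_{L_2(\Omega_n\times(t_0,t))},\qquad
\|\bP(t)\|_\infty\le\|\bP(t_0)\|_\infty+C\|\nabla\bG\|_{L_2(\Omega_n\times(t_0,t))}.
\]
Gronwall's inequality and the equations now give \eqref{step1}. The $L_\infty$ norm of $\bP$ is invariant under rescaling. In the original variables, the increment of $\|\nabla(\bQ-\tilde\bQ)\|_2$ is at most $\lambda^{-n/2}\|\pd_t\nabla\bP\|_{L_1(I,L_2)}$. This proves \eqref{step2}.

For small $\eta$, the two bounds assumed at the start are strictly improved. The norms $\|\bu\|_2$ and $\|\bQ\|_2$ stay finite, by the bound on $\pd_t\bv$ and the second equation of \eqref{BE}. So the solution continues to $t_{n+1}$.
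\end{proof}

\subsection{The period map}
Let $\CH$ be the Hilbert space of pairs $(\bv,\bP)$ on $\R^3$ with $\dv\bv=0$, $\bv,\nabla\bP\in L_6$, and finite norm $\|\cdot\|$. Smooth compactly supported pairs are dense in $\CH$. In particular, a constant tensor is the limit of its cut-offs at radius $s\to\infty$, because the $L_2$ norm of their second derivatives is $O(s^{-1/2})$.

Linearize \eqref{SI} at the profile. The result has the form \eqref{principal} with coefficient $\bar\bQ$ and $\bG(t)\in L_6$. Its lower-order terms are bounded by the first group in \eqref{lower}. The estimates in the proof of Lemma \ref{lem:step} apply, and the method of continuity gives a unique solution $\bV$ on $I$, in the class \eqref{step1}, for each $\bV(t_0)\in\CH$. Define the bounded operator $A$ on $\CH$ by
\[
A\bV(t_0)=(\CD\bV)(t_0).
\]
We shall use the scaling relation
\begin{equation}\label{scaling}
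|(\CD\bV)(t_0)|_0=\lambda^{-1/2}|\bV(t_1)|_0 .
\end{equation}
To compare $A$ with the nonlinear problem, extend $\bV^n(t_0)$ to $\R^3$ by zero for $\bv$ and by even reflection for $\bP$. This gives $\bX_n\in\CH$ with $\|\bX_n\|\le\sqrt2\,d_n$.

\begin{lem}\label{lem:limit}
Consider a sequence of solutions, indices $n=n_k\to\infty$, and numbers $\gamma_k\to0$ such that
\[
\lambda^{-n}=o(\gamma_k),\qquad d_n\le C\gamma_k,\qquad\ell(t_n)\le m/2,\qquad\bX_n/\gamma_k\rightharpoonup\bX\ \text{ in }\CH .
\]
Then $\bX_{n+1}/\gamma_k\rightharpoonup A\bX$. If $\bX=0$, then moreover
\begin{equation}\label{contract}
\limsup_{k\to\infty}d_{n+1}/\gamma_k\le\lambda^{-1/2}\limsup_{k\to\infty}d_n/\gamma_k .
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{lem:step}, $\bV^n/\gamma_k$ is bounded in the norms of \eqref{step1}. Also, $\pd_t\bP/\gamma_k$ is bounded in $L_2(I,L_6)$. By the Aubin--Lions lemma, along a subsequence, $\bP/\gamma_k$ converges locally uniformly, and $(Y,\nabla Y)/\gamma_k$ converges in $L_2$ on bounded sets. In particular, $\CD^n\bQ\to\bar\bQ$ locally uniformly.

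By \eqref{rn} and \eqref{quad}, the last two terms in \eqref{lower} are $o(\gamma_k)$ in $L_2(\Omega_n\times I)$. We test the equations with compactly supported fields, solenoidal for the first equation, and pass to the limit. The limit solves the linearized system in $\R^3$ with initial value $\bX$. Uniqueness gives the first assertion.

If $\bX=0$, the limit is zero. The first group in \eqref{lower} is then $o(\gamma_k)$ in $L_2$ on bounded sets. On $\{|x|>s\}\times I$, its $L_2$ norm is at most $Cs^{-2/3}\gamma_k$ for $s\ge1$, by \eqref{tail} and \eqref{sob}. Hence $\|(\bff,\bg)\|_{L_2(\Omega_n\times I)}=o(\gamma_k)$, and \eqref{energy} gives
\[
|\bV^n(t_1)|_0^2\le|\bV^n(t_0)|_0^2+o(\gamma_k^2).
\]
Since also $\bP(0,t_1)=o(\gamma_k)$, \eqref{contract} follows from \eqref{scaling}.
\end{proof}

The same proof applies to the linearized system. It shows that
\[
\limsup\|A\bX_k\|\le\lambda^{-1/2}\limsup\|\bX_k\|\qquad\text{whenever }\bX_k\rightharpoonup0 .
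\]
Let $\pi_k$ be the projections onto the first $k$ vectors of an orthonormal basis of $\CH$. It follows that $\limsup\|A(1-\pi_k)\|\le\lambda^{-1/2}$. So the essential spectral radius of $A$ is at most $\lambda^{-1/2}$.

Fix $\theta\in(\lambda^{-1/2},1)$ such that $A$ has no spectrum on $|z|=\theta$. Let $\Pi$ be the real spectral projection for $|z|>\theta$. Its range $\CH_+$ is finite-dimensional. There are $\theta_0<\theta$, $\sigma>0$, and a norm $|\cdot|$ on $\CH_+$ such that
\begin{equation}\label{dichotomy}
\|A^i(1-\Pi)\|\le C\theta_0^i\quad(i\ge0),\qquad|\theta^{-1}A\alpha|\ge(1+2\sigma)|\alpha|\quad(\alpha\in\CH_+).
\end{equation}

\section{Finite-time blow-up}\label{sec:blow}
In this section we prove Theorem \ref{thm:local}. By density, there is a linear map $\iota$ from $\CH_+$ into the smooth compactly supported pairs in $\CH$ such that $\Pi\iota\alpha=\alpha$. For a large integer $n_0$ and $|\alpha|\le2$, we prescribe the data at time $t_{n_0}$ by
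\[
\bV^{n_0}(t_0)=\theta^{n_0}(\iota\alpha+\mathbf e).
\]
Here $\mathbf e$ does not depend on $\alpha$. It is chosen by mollification so that $(\tilde\bu^{n_0},\tilde\bQ^{n_0})(t_0)+\theta^{n_0}\mathbf e$ is smooth and compactly supported, with solenoidal velocity, and so that
\[
\|\mathbf e\|_{H^1\times H^2}\le1,\qquad|\Pi\mathbf e|\le1/2 .
\]
Then the data belong to $C_0^\infty(\Omega)$, and
\begin{equation}\label{start}
d_{n_0}+\ell(t_{n_0})\le C\theta^{n_0}.
\end{equation}
Whenever the solution exists up to $t_n$, put $F_n(\alpha)=\theta^{-n}\Pi\bX_n$. We call $(\alpha,n)$ \emph{trapped} if the solution exists up to $t_n$ and $|F_j(\alpha)|\le1$ for $n_0\le j\le n$.

\begin{lem}\label{lem:trap}
There is $K$ such that, for all sufficiently large $n_0$ and every trapped pair $(\alpha,n)$, the solution extends to $t_{n+1}$, and
\begin{gather}
d_n\le K\theta^n,\qquad\ell(t_n)\le m/2,\label{trap1}\\
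|F_{n+1}(\alpha)-\theta^{-1}AF_n(\alpha)|\le\sigma .\label{trap2}
\end{gather}
\end{lem}
\begin{proof}
Suppose that $d_j\le K\theta^j$ for $n_0\le j<n$, and that $(K+1)\theta^{n_0}$ is small. Summing \eqref{step2} and using \eqref{start}, we obtain
\begin{equation}\label{ell}
\ell(t)\le C(K+1)\theta^{n_0}\le m/2\qquad\text{for }t\le t_n .
\end{equation}
So for \eqref{trap1} it suffices to bound $d_n$.

Assume that no $K$ works. Then for each large $k$ there are $n_0$ with $k\theta^{n_0}\le1/k$, and a trapped pair $(\alpha,n)$, such that
\[
\gamma_k:=d_n>k\theta^n,\qquad d_j\le k\theta^j\quad(n_0\le j<n).
\]
By \eqref{step1}, $d_{j+1}\le C(d_j+\lambda^{-j})$. Hence $\gamma_k\to0$. By \eqref{start}, also $n-n_0\to\infty$. Since $\theta>\lambda^{-1}$, we have for each fixed $j\ge0$
\[
d_{n-j}/\gamma_k\le\theta^{-j},\qquad|\Pi\bX_{n-j}|/\gamma_k\le\theta^{-j}/k,\qquad\lambda^{-(n-j)}=o(\gamma_k).
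\]
Along a diagonal subsequence, $\bX_{n-j}/\gamma_k\rightharpoonup\bX^{(j)}$ for every $j$. By Lemma \ref{lem:limit},
\[
\bX^{(j)}=A^i\bX^{(j+i)},\qquad\Pi\bX^{(j)}=0,\qquad\|\bX^{(j)}\|\le\sqrt2\,\theta^{-j}.
\]
Letting $i\to\infty$ and using \eqref{dichotomy}, we get $\bX^{(j)}=0$. Now apply \eqref{contract} at the index $n-1$. It gives
\[
1=d_n/\gamma_k\le\lambda^{-1/2}\theta^{-1}+o(1),
\]
which contradicts $\theta>\lambda^{-1/2}$. This proves \eqref{trap1}, and Lemma \ref{lem:step} gives the extension to $t_{n+1}$.

If \eqref{trap2} failed along a sequence with $n_0\to\infty$, we could apply Lemma \ref{lem:limit} with $\gamma_k=\theta^n$ to a subsequence on which $\theta^{-n}\bX_n$ converges weakly. Since $\Pi$ has finite rank and commutes with $A$, the left-hand side of \eqref{trap2} would tend to zero. This is a contradiction.
\end{proof}

Fix $n_0$ as in Lemma \ref{lem:trap}. We claim that some $\alpha$ is trapped for all $n$. This is clear if $\CH_+=\{0\}$. Otherwise, let $\CO_n$ be the set of $\alpha$ with $|\alpha|<2$ for which the solution exists up to $t_n$ and $|F_j(\alpha)|<1$ for $n_0\le j\le n$.

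By induction, Lemma \ref{lem:trap} and continuous dependence show the following: $\CO_n$ is open, every point of $\overline{\CO_n}$ is trapped up to $n$, and $F_{n+1}$ is continuous on $\overline{\CO_n}$. By \eqref{dichotomy} and \eqref{trap2}, if $|F_j|=1$ at a trapped pair, then $|F_{j+1}|>1$. Consequently $|F_n|=1$ on $\pd\CO_n$.

On $\pd\CO_n$ we thus have $|\theta^{-1}AF_n|\ge1+2\sigma$, and $F_{n+1}$ differs from $\theta^{-1}AF_n$ by at most $\sigma$. Excision and the homotopy invariance of the Brouwer degree give
\[
\deg(F_{n+1},\CO_{n+1},0)=\deg(F_{n+1},\CO_n,0)=\deg(\theta^{-1}AF_n,\CO_n,0)=\pm\deg(F_n,\CO_n,0).
\]
The initial degree is $1$, since $F_{n_0}(\alpha)=\alpha+\Pi\mathbf e$. Hence the compact sets $\overline{\CO_n}$ are nonempty and nested. Any point of their intersection proves the claim.

For this $\alpha$, the strong solution exists on $[t_{n_0},0)$. By \eqref{ell}, $\|\bQ-\tilde\bQ\|_{L_\infty}\le C\theta^{n_0}$. Since $\tilde\bQ$ takes values in $\BK$, the tensor $\bQ$ is bounded and as close to $\BK$ as we wish. By \eqref{trap1} and \eqref{step1},
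\[
\sup_I\|\bV^n\|\le C\theta^n\to0 .
\]
In view of \eqref{sob}, for every $t\in I$,
\[
\CD^n\bu(t)\to\bar\bu(t)\quad\text{in }L_{6,\rm loc}(\R^3),\qquad\CD^n\bQ(t)\to\bar\bQ(t)\quad\text{locally uniformly in }\R^3 .
\]

By invariance, there is $t\in I$ with $\bar\bu(t)\ne0$. This gives the first inequality in \eqref{rates}. By Lemma \ref{lem:nonconst} and invariance, there are $t'\in I$ and $y_1,y_2\in\R^3$ with $\bar\bQ(y_1,t')\ne\bar\bQ(y_2,t')$. Put $x_i^n=\lambda^{-n}R^{-n}y_i$. Then
\[
|\bQ(x_1^n,\lambda^{-2n}t')-\bQ(x_2^n,\lambda^{-2n}t')|\to|\bar\bQ(y_1,t')-\bar\bQ(y_2,t')|>0,
\]
while $x_1^n$ and $x_2^n$ are $O(\lambda^{-n})$. This gives the second inequality in \eqref{rates}, and shows that $\bQ$ has no limit at $(0,0)$. A translation in space and time proves Theorem \ref{thm:local}, with $T=\lambda^{-2n_0}$.

Finally, assume (H), and decrease the number $\varepsilon$ of Theorem \ref{thm:profile} so that $(1+C_1)^2\varepsilon\le\varepsilon_1\kappa$. The profile given by that theorem then satisfies \eqref{weak2}. Theorem \ref{thm:main} follows from Theorem \ref{thm:local}. \qed

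\end{document}
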